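\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Random walks steered by their convex hulls:\\
limiting directions and the exponent $3/4$}
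\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angel, Benjamini and Vir\'ag introduced two walks that interact with the convex
hull of their entire past, the rancher and the extremal investor, and predicted
that their hulls have width $n^{3/4}$. We show that the width of any planar path
that avoids its past convex hull is governed by one real sequence, the difference
in length between the left and right sides of the hull. If this sequence is a
non-degenerate martingale and the perimeter grows linearly, then the walk has a
limiting direction, and its hull has width of order $n^{3/4}$ and area of order
$n^{7/4}$. We construct such walks and, for a start from a long segment, identify
their scaling limit, a $\frac34$-self-similar process driven by Brownian motion.
For the extremal investor we prove that a limiting direction exists and that the
width is superdiffusive. For the original rancher the conjectures remain open.
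\end{abstract}

\section{Introduction}

The convex hull of a planar random walk with independent increments is by now
well understood on large scales. Given a drift and two moments, the hull of $n$
steps has length of order $n$, width of order $n^{1/2}$, and area of order
$n^{3/2}$. Wade and Xu \cite{wx} identified its scaling limit as the hull of a
Brownian graph, and almost-sure results followed in \cite{mw,cssw}. Much less is
known when the hull acts back on the walk. The process then has unbounded memory,
and a different exponent is expected. Our subject is this exponent and the scaling
limit that goes with it.

For points $X_0=0,X_1,X_2,\ldots$ of $\R^2$, set
$\cH_n:=\hull\{X_0,\ldots,X_n\}$. Write $L_n$ for the perimeter length of $\cH_n$
(twice its length, if it is a segment) and $A_n$ for its area. The \emph{width}
$W_n$ is the greatest distance from a point of $\cH_n$ to the line through $0$ and
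$X_n$. We call the path \emph{hull-avoiding} if
\[ X_{n+1}\neq X_n \quad\text{and}\quad [X_n,X_{n+1}]\cap\cH_n=\{X_n\},
   \quad\text{for all } n\geq0 . \]

The \emph{rancher} of Angel, Benjamini and Vir\'ag \cite{abv} takes unit steps,
each uniformly distributed over the directions that keep the path hull-avoiding.
Those authors conjectured that $X_n/\|X_n\|$ converges and, on the evidence of
simulations, that $W_n=n^{3/4+o(1)}$. They predicted the same exponent for a
space-time version, the (critical) \emph{extremal investor}. This is the real
process with $S_0=0$, $S_1=\xi_1$, and
\begin{equation}\label{eq:investor}
 S_{n+1}=S_n+\frac12\left(\max_{1\leq k\leq n}\frac{S_n-S_{n-k}}{k}
 +\min_{1\leq k\leq n}\frac{S_n-S_{n-k}}{k}\right)+\xi_{n+1},
\end{equation}
where the $\xi_n$ are independent standard normal variables. The two extrema are
the slopes of the edges of the convex hull of the graph at its latest point.

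For the rancher, $\limsup_n\|X_n\|/n>0$ was proved in \cite{abv}, and Zerner
\cite{zerner} strengthened this to $\liminf_n\|X_n\|/n>0$. Comets, Menshikov and
Wade \cite{cmw} obtained a limiting speed and direction for a walk that remembers
only the origin and a bounded number of recent positions. To our knowledge,
neither a limiting direction nor a superdiffusive width has been established for
a walk of this kind that remembers its whole past.

Our starting point is a decomposition $L_n=L_n^++L_n^-$ of the perimeter, defined
in Section~\ref{sec:fences}. One may think of $L_n^+$ and $L_n^-$ as the lengths
of two taut fences that the walker pays out, one on the left and one on the right.
We call $Q_n:=L_n^+-L_n^-$ the \emph{imbalance}. A random hull-avoiding path,
adapted to a filtration $(\cF_n)$, is \emph{fair} if it satisfies the following
condition.
\begin{description}
\item[(F)] There are constants $v,c_0,C_0\in(0,\infty)$ and $\beta<1$ such that
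$L_n=2vn+O(n^\beta)$ a.s., and $Q_n$ is a martingale with $|Q_{n+1}-Q_n|\leq C_0$
and $\Exp[(Q_{n+1}-Q_n)^2\mid\cF_n]\geq c_0$ for all $n\geq1$.
\end{description}

We prove three main results. First, every fair walk behaves as conjectured for the
rancher (Theorem~\ref{thm:fair}): for a random unit vector $\Theta$, a.s.,
\[ \lim_{n\to\infty}\frac{X_n}{n}=v\Theta,\qquad
   \lim_{n\to\infty}\frac{\log W_n}{\log n}=\frac34,\qquad
   \lim_{n\to\infty}\frac{\log A_n}{\log n}=\frac74 . \]
Second, if the imbalance is a random walk and the path starts from a long segment,
then scaling the coordinates by $n$ and $n^{3/4}$ gives a weak limit
(Theorem~\ref{thm:limit}). The limit is the unique solution of an explicit equation
driven by Brownian motion. Third, for the extremal investor, $S_n/n$ converges a.s.\
(Theorem~\ref{thm:slope}), and the root mean square width is at least of order
$n^{2/3}$ (Theorem~\ref{thm:super}).

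\paragraph{Examples.} The following examples show the scope of these results; see
also Table~\ref{table1}.
\begin{itemize}
\item Let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ with $|Z|\leq\frac12$, $\Exp Z=0$, and
$\sigma^2:=\Exp[Z^2]>0$. Start with $X_1=(1,0)$. At time $n\geq1$ the walker
lengthens the two fences by $1+\frac12Z_n$ and $1-\frac12Z_n$, and steps to a point
where both are taut. Proposition~\ref{prop:construct} shows that this defines a
hull-avoiding walk with step lengths in $[1,\frac53]$. It is fair, with $v=1$. We
call it the \emph{two-fence rancher}.
\item The rancher of \cite{abv} is hull-avoiding, so the bounds of
Section~\ref{sec:geometry} apply to it. They show that it has a limiting direction
if $Q_n=O(n/\log^3n)$. However, its imbalance is not a martingale, and we have not
proved this estimate. Thus we do \emph{not} settle the conjectures for that model.
\item The extremal investor is treated exactly as defined at \eqref{eq:investor},
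by a separate argument. We do not determine its width exponent.
\end{itemize}

\begin{table}[!h]
\centering
\def\arraystretch{1.4}
\begin{tabular}{c|ccc}
 & ballistic & limiting direction & width \\ \hline
i.i.d.\ steps with drift & yes & yes & $n^{1/2}$ \cite{wx} \\
rancher & yes \cite{abv,zerner} & open & open \\
fair walks & yes$^*$ & yes$^*$ & $n^{3/4}$\,$^*$ \\
extremal investor & --- & yes$^*$ &
 between $n^{2/3}$ and $n\re^{-c\sqrt{\log n}}$\,$^*$
\end{tabular}
\caption{Starred entries are proved below.}
\label{table1}
\end{table}

The paper is organized as follows. Section~\ref{sec:geometry} is deterministic: it
defines the fences, compares the width with the imbalance, and constructs paths
with prescribed fences. Section~\ref{sec:fair} contains the asymptotics and the
scaling limit for fair walks. Section~\ref{sec:investor}, which can be read
independently, concerns the investor. Two martingale estimates are deferred to
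Appendix~\ref{sec:martingales}. Throughout, $c$ and $C$ are positive constants that
may change from line to line, and $\hat x:=x/\|x\|$.

\section{The geometry of hull-avoiding paths}
\label{sec:geometry}

\subsection{Overview}

Suppose that a path of length $n$ bends by a transverse distance $W$. By
Pythagoras' theorem, the fence on the outside of the bend is longer than the one on
the inside by about $W^2/n$. If the imbalance is of order $n^{1/2}$, this suggests
$W\approx n^{3/4}$. One must rule out a wide hull in which bends in opposite
directions, on many scales, cancel at all times. Lemma~\ref{lem:triangle} does this
by comparing the imbalance at two well-chosen times.

Describing a growing set by a size and a real driving function is an idea borrowed
from Loewner's equation, as used by Schramm \cite{schramm}; here the perimeter
replaces capacity. Pulling a loop of given length taut around a convex set is the
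classical string construction for billiard caustics.

\subsection{Paths, posts, and fences}
\label{sec:fences}

Fix a hull-avoiding path. For $n\geq1$ we have $X_n\notin\cH_{n-1}$, so $X_n$ is a
vertex of $\cH_n$. We call the other vertices the \emph{posts} at time $n$. If
$X_i$ is a post at time $n$, then it is a post at all times in $(i,n]$. For a post
$z$, let $\ell_n^+(z)$ and $\ell_n^-(z)$ be the lengths of the anticlockwise and
clockwise arcs of $\partial\cH_n$ from $X_n$ to $z$. If $\cH_n$ is a segment, both
equal its length. Thus $\ell_n^+(z)+\ell_n^-(z)=L_n$ and
$\ell_n^\pm(z)\geq\|X_n-z\|$.

Let $z_1,\ldots,z_r$ be the posts at time $n$, listed anticlockwise from $X_n$. The
corresponding list at time $n+1$ is a consecutive stretch of
\begin{equation}\label{eq:list}
 X_n,\ z_1,\ \ldots,\ z_r,\ X_n ,
\end{equation}
which contains some $z_i$ and contains $X_n$ at most once. Indeed, the step points
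out of the tangent cone of $\cH_n$ at $X_n$, so $(X_{n+1}-X_n)\cdot e>0$ for some
unit vector $e$ interior to the normal cone at $X_n$. The directions that are not
outer normals of $\cH_{n+1}$ at $X_{n+1}$ form an open arc, of length at least
$\pi$, which omits $e$. The surviving vertices are those whose old normal cones
meet this arc.

The arc between two posts common to times $n$ and $n+1$ that avoids the walker is
therefore the same at both times. So $\ell_{n+1}^\pm(z)-\ell_n^\pm(z)$ does not
depend on the common post $z$. We define $L_{n+1}^\pm-L_n^\pm$ to be this quantity,
with $L_0^\pm:=0$ and $L_1^\pm:=\|X_1\|$. Then $L_n^++L_n^-=L_n$, and
\begin{equation}\label{eq:post}
 L_n^\pm-L_m^\pm=\ell_n^\pm(z)-\ell_m^\pm(z),
 \quad\text{if $z$ is a post at times $m$ and $n$.}
\end{equation}

If $X_n$ survives at the start of \eqref{eq:list} we call it a \emph{left} post, and
if it survives at the end, a \emph{right} post. We count $X_0$ as a left post. When
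$X_m$ becomes a left post, $L_{m+1}^+-L_m^+=\|X_{m+1}-X_m\|$. Hence, by
\eqref{eq:post},
\begin{equation}\label{eq:left}
 L_n^+-L_m^+=\ell_n^+(X_m),\quad\text{if $X_m$ is a left post at time $n$,}
\end{equation}
and similarly for right posts.

By induction, the list of posts consists of left posts with decreasing indices,
followed by right posts with increasing indices. Let $X_o$ be the vertex of $\cH_n$
with least index. It divides $\partial\cH_n$ into the \emph{left side}, running
anticlockwise from $X_n$ to $X_o$, and the \emph{right side}. Indices are monotone
along each side. The intermediate vertices are left posts on the left side and
right posts on the right side.

\subsection{Width bounds}

For $k\geq1$ define
\begin{gather*}
 \omega_n(k):=\max\{|Q_i-Q_j|:i,j\leq n,\ |i-j|\leq k\},\\
 q_n:=\omega_n(n),\qquad q_n':=\max_{n/2\leq i,j\leq n}|Q_i-Q_j| .
\end{gather*}
The next lemma is the key to the upper bounds.

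\begin{lemma}\label{lem:triangle}
Let $n\geq1$, and let $X_o$ be the vertex of $\cH_n$ with least index.
\begin{itemize}
\item[(i)] For each vertex $X_u$ of $\cH_n$ with $o<u<n$ there is $j\in(u,n]$ such
that
\[ \dist(X_u,[X_o,X_n])^2\leq2\,\|X_j-X_u\|\,|Q_j-Q_u| . \]
\item[(ii)] We have $L_o\leq q_n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose by symmetry that $X_u$ is on the left side. The right side has an
edge $[X_i,X_j]$ with $i<u<j$. This is also an edge of $\cH_j$, so
$\ell_j^-(X_i)=\|X_j-X_i\|$. Since $X_i$ is a post at times $u$ and $j$,
\eqref{eq:post} gives
\[ L_j^--L_u^-\leq\|X_j-X_i\|-\|X_u-X_i\| . \]
On the other hand, \eqref{eq:left} gives $L_j^+-L_u^+\geq\|X_j-X_u\|$. Subtracting,
\begin{equation}\label{eq:triangle}
 Q_j-Q_u\geq\|X_u-X_i\|+\|X_j-X_u\|-\|X_j-X_i\| .
\end{equation}
Put $h:=\dist(X_u,[X_i,X_j])$ and $a:=\|X_j-X_u\|\geq h$. If the nearest point of the
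edge is not an endpoint, the right-hand side of \eqref{eq:triangle} is at least
$a-\sqrt{a^2-h^2}$. If it is an endpoint, the triangle has a non-acute angle there,
and the right-hand side is at least $h$. Both quantities are at least $h^2/(2a)$.
Any segment from $X_u$ to the right side meets the chord $[X_o,X_n]$, so (i)
follows.

For (ii), suppose by symmetry that $X_o$ is a left post, and let $X_j$ be its
neighbour on the right side. Then $\ell_j^-(X_o)=\|X_j-X_o\|\leq\ell_j^+(X_o)$, so
\eqref{eq:left} gives $2(L_j^+-L_o^+)\geq L_j$. Therefore
$Q_j-Q_o=2(L_j^+-L_o^+)-(L_j-L_o)\geq L_o$.
\end{proof}

\begin{proposition}\label{prop:upper}
For any hull-avoiding path, every point of $\cH_n$ is within distance
$\delta_n:=2\sqrt{L_nq_n}$ of the segment $[0,X_n]$. Consequently, for $m\leq n$,
\begin{equation}\label{eq:upper}
 W_n\leq\delta_n,\qquad 0\leq\tfrac12L_n-\|X_n\|\leq\pi\delta_n,\qquad
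 \bigl\|X_m-\|X_m\|\hat X_n\bigr\|\leq2\delta_n .
\end{equation}
\end{proposition}

\begin{proof}
The diameter of $\cH_n$ is at most $L_n/2$. So by Lemma~\ref{lem:triangle}(i) every
vertex, and hence every point, of $\cH_n$ is within $\sqrt{L_nq_n}$ of $[X_o,X_n]$.
By part (ii), $\|X_o\|\leq\frac12L_o\leq\frac12\min(L_n,q_n)$. This proves the first
assertion. The second bound in \eqref{eq:upper} then follows from monotonicity of
the perimeter under inclusion, and the third from the triangle inequality.
\end{proof}

\begin{remark}
For the rancher, $L_n\leq2n$, while $\|X_n\|\geq cn$ eventually by \cite{zerner}.
Hence $\|\hat X_m-\hat X_n\|\leq C\sqrt{q_n/n}$ for $n/2\leq m\leq n$ and $n$ large.
Summing over dyadic $n$ gives the criterion stated in the introduction.
\end{remark}

Here is a converse: a narrow hull forces the imbalance to return often to the
neighbourhood of a single value.

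\begin{proposition}\label{prop:lower}
Let $v>0$ and $k,n\in\N$ with $n>10k$. Suppose that a hull-avoiding path satisfies
$|X_j\cdot\hat X_n-vj|\leq vk$ for all $j\leq n$. Then
\[ q_n'\leq\frac{8W_n^2}{vk}+2\omega_n(3k) . \]
\end{proposition}

\begin{proof}
Rotate so that $\hat X_n=(1,0)$, and write $X_j=(x_j,y_j)$ and $W=W_n$. If $W=0$
then $q_n=0$, so suppose that $W>0$, and put $s:=2W/(vk)$.

Let $X_p$ and $X_{p'}$ be vertices of $\cH_n$ maximizing $y-sx$ and $-y-sx$,
respectively. Comparison with the origin gives $x_p,x_{p'}\leq vk/2$, so
$p,p'\leq2k$. For $2k<i\leq n$, set
\[ G_i^+:=\ell_i^+(X_p)-(x_i-x_p)\geq0,\qquad
   G_i^-:=\ell_i^-(X_{p'})-(x_i-x_{p'})\geq0 . \]
By \eqref{eq:post}, $Q_i=\kappa+G_i^+-G_i^-$ for a number $\kappa$ not depending
on $i$.

Given $m\in[n/2,n]$, let $j\leq m$ maximize $y_j+sx_j$. Then $x_j\geq x_m-vk$, which
implies that $j\geq m-3k>2k$ and $x_j>x_p$. Both $X_p$ and $X_j$ lie on the upper
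boundary of $\cH_j$. Between them this boundary is the graph of a concave function
with slopes in $[-s,s]$ and total variation at most $4W$. Since
$\sqrt{1+r^2}-1\leq s|r|/2$ for $|r|\leq s$, we get $G_j^+\leq2sW$. Hence
$Q_m\leq\kappa+2sW+\omega_n(3k)$. The same argument on the lower boundary gives
$Q_m\geq\kappa-2sW-\omega_n(3k)$.
\end{proof}

\subsection{Paths with prescribed fences}

\begin{proposition}\label{prop:construct}
For any $\zeta_1,\zeta_2,\ldots\in[-\frac12,\frac12]$ there is a hull-avoiding path
with $X_1=(1,0)$, $L_n=2n$, and $Q_{n+1}-Q_n=\zeta_n$ for $n\geq1$. It may be chosen
so that $X_{n+1}$ is a measurable function of $\zeta_1,\ldots,\zeta_n$. Its steps
have lengths in $[1,\frac53]$, and the interior angle $\phi_n$ of $\cH_n$ at $X_n$
satisfies $\cos\phi_n\geq\frac35$.
\end{proposition}

\begin{proof}
We proceed by induction, starting from $\phi_1=0$. Consider a candidate $y$ for
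$X_{n+1}$, and put $t:=\|y-X_n\|$. With $h$ the support function of $\cH_n$,
Cauchy's formula shows that the perimeter increases by
\begin{equation}\label{eq:cauchy}
 \Delta L=\int_{\|e\|=1}(y\cdot e-h(e))^+\ud e .
\end{equation}
The integral can only increase if $\cH_n$ is replaced by a segment
$[X_n,z]\subseteq\cH_n$. Thus
\begin{equation}\label{eq:segment}
 \Delta L\leq t+\|y-z\|-\|X_n-z\|,\quad\text{for all } z\in\cH_n .
\end{equation}

The hull-avoiding directions form an open arc. Along each corresponding ray,
$\Delta L$ increases strictly and continuously from $0$ to $\infty$. So the ray
contains exactly one point $y$ with $\Delta L=2$, and this has $t\geq1$ by
\eqref{eq:segment}. The point $y$ and the resulting increment $\Delta Q$ depend
continuously on the direction.

Since $\phi_n$ is acute, $X_n$ survives as a left post for directions near one end
of the arc, and as a right post near the other. By \eqref{eq:left} and its mirror
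image, $\Delta Q$ is then $2t-2$ and $2-2t$, respectively. Near either end, $y-X_n$
makes an acute angle with $X_{n-1}-X_n$, a vector of length at least $1$. So
\eqref{eq:segment} gives $2\leq t+\sqrt{t^2+1}-1$, that is, $t\geq\frac43$. By the
intermediate value theorem the set of directions with $\Delta Q=\zeta_n$ is
non-empty, and it is compact. We take its first element in anticlockwise order.

It remains to check the bounds. If $X_n$ survives, then
$t=1\pm\frac12\zeta_n\leq\frac54$. Taking for $z$ in \eqref{eq:segment} the other
neighbour of $y$ in $\cH_{n+1}$, we get
\begin{equation}\label{eq:angle}
 2\leq t(1+\cos\phi_{n+1}),
\end{equation}
so $\cos\phi_{n+1}\geq\frac35$. If $X_n$ does not survive, then the new normal cone
at $y$ contains the old one at $X_n$. Hence $\phi_{n+1}\leq\phi_n$, and $X_n-y$ lies
in the old tangent cone. The integral of $e$ over the old normal cone is the sum of
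the unit vectors along the two edges leading to $X_n$. So \eqref{eq:cauchy} gives
$2\geq2t\cos\phi_n$, and $t\leq\frac53$.
\end{proof}

\section{Asymptotics and scaling limits for fair walks}
\label{sec:fair}

\subsection{Direction, width, and area}

\begin{theorem}\label{thm:fair}
Suppose that a hull-avoiding walk satisfies {\rm(F)}.
\begin{itemize}
\item[(i)] There is a random unit vector $\Theta$ such that $X_n/n\to v\Theta$, a.s.
\item[(ii)] Almost surely, for all $n$ sufficiently large,
\[ c\,n^{3/4}(\log n)^{-3}\leq W_n\leq Cn^{3/4}(\log n)^{1/2},
   \quad\text{and}\quad c\,nW_n\leq A_n\leq CnW_n . \]
\item[(iii)] For each $\eps>0$ there is $M<\infty$ such that, for all $n$
sufficiently large, both $n^{-3/4}W_n$ and $n^{-7/4}A_n$ lie in $[1/M,M]$ with
probability at least $1-\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:martingale}(i) and the Borel--Cantelli lemma,
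$q_n\leq n^{1/2}\log n$ eventually, a.s. So $\delta_n\leq Cn^{3/4}(\log n)^{1/2}$
eventually, which is the upper bound for $W_n$. From \eqref{eq:upper} we get
$\|X_n\|/n\to v$, and
\[ \max_{n/2\leq m\leq n}\|\hat X_m-\hat X_n\|=O(n^{-1/4}\log n) . \]
This is summable over dyadic $n$, proving (i). The bounds on the area follow from
$\frac12\|X_n\|W_n\leq A_n\leq L_nW_n$.

Also by \eqref{eq:upper} and (F), there is $\beta'<1$ such that
$\max_{j\leq n}|X_j\cdot\hat X_n-vj|=O(n^{\beta'})$, a.s. Hence
Proposition~\ref{prop:lower} eventually applies with
$k=\lfloor n/\log^5n\rfloor$. By Lemma~\ref{lem:martingale} and the Borel--Cantelli
lemma, eventually
\[ q_n'\geq n^{1/2}/\log n,\quad\text{and}\quad
   \omega_n(3k)\leq\sqrt{3k}\,\log n=o(n^{1/2}/\log n). \]
So $W_n^2\geq c\,kn^{1/2}/\log n$, which completes (ii).

For (iii), Lemma~\ref{lem:martingale}(i) shows that $n^{-1/2}q_n$ is tight, giving
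the upper bounds. For the lower bounds take $k=\lfloor\eta n\rfloor$. If $\eta>0$ is
small enough, then Lemma~\ref{lem:martingale} shows that, for large $n$, with
probability at least $1-\eps/4$,
\[ \omega_n(3k)\leq\eta^{1/3}n^{1/2}\quad\text{and}\quad q_n'\geq3\eta^{1/3}n^{1/2}. \]
The hypothesis of Proposition~\ref{prop:lower} holds with probability tending to
$1$, and we obtain $W_n^2\geq c\,\eta^{4/3}n^{3/2}$.
\end{proof}

\subsection{The imbalance of a continuous path}

Let $\cC^0$ be the space of continuous $f:[0,1]\to\R$ with $f(0)=0$, under the
supremum norm. Write $[f]_\alpha$ for the $\alpha$-H\"older constant of $f$, and set
$\cG:=\{f\in\cC^0:[f]_{2/3}<\infty\}$. For $f\in\cG$ and $t\in[0,1]$, define
\begin{equation}\label{eq:Q}
\begin{gathered}
 D^\pm_{f,t}(s):=\max_{0\leq u\leq t}\bigl\{\pm(f(u)-f(t))-s(t-u)\bigr\},\\
 \cQ f(t):=\int_0^\infty\bigl(D^+_{f,t}(s)-D^-_{f,t}(s)\bigr)\ud s .
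\end{gathered}
\end{equation}
The integral of $D^+_{f,t}$ is half the integral of the squared slope over the
descending part of the concave majorant of $f$ on $[0,t]$. It is thus the
second-order approximation to the excess length of the left fence.

If $[f]_{2/3}\leq M$ then $0\leq D^\pm_{f,t}(s)\leq C(M)\min(1,s^{-2})$. By dominated
convergence, $(f,t)\mapsto\cQ f(t)$ is therefore continuous, hence uniformly
continuous, on the compact set $\{f\in\cC^0:[f]_{2/3}\leq M\}\times[0,1]$. The next
result shows that $\cQ f$ determines $f$.

\begin{lemma}\label{lem:stable}
For $f,g\in\cG$ we have $\|f-g\|_\infty^2\leq8\|\cQ f-\cQ g\|_\infty$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $\max(g-f)=\|f-g\|_\infty=2\eps>0$. Let $t$ maximize
$g(u)-f(u)-\eps u$ over $[0,1]$; the maximum is at least $\eps$. For $u\leq t$ we
have $g(t)-g(u)\geq f(t)-f(u)+\eps(t-u)$. Hence
\[ D^+_{g,t}(s)\leq D^+_{f,t}(s+\eps)\quad\text{and}\quad
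   D^-_{f,t}(s)\leq D^-_{g,t}(s+\eps), \]
and so
\[ \cQ f(t)-\cQ g(t)\geq\int_0^\eps\bigl(D^+_{f,t}(s)+D^-_{g,t}(s)\bigr)\ud s . \]
The integrand is non-negative. Taking $u=0$ in \eqref{eq:Q}, it is at least
$g(t)-f(t)-2st\geq\eps$ when $s\leq\eps/2$. So the integral is at least $\eps^2/2$.
\end{proof}

Next we relate $\cQ$ to the discrete imbalance. Fix integers $N=N(n)$ with
$N/n\to\infty$. For each $n$, take a path from Proposition~\ref{prop:construct} with
$\zeta_j=0$ for $j<N$. By \eqref{eq:angle} its first $N$ steps are collinear, so
$X_N=(N,0)$. Write $X_{N+j}=(N+x_j,y_j)$. Define $f_n,b_n\in\cC^0$ by linear
interpolation of
\[ f_n(j/n):=n^{-3/4}y_j,\qquad b_n(j/n):=n^{-1/2}Q_{N+j},\qquad0\leq j\leq n . \]

\begin{lemma}\label{lem:approx}
For each $M<\infty$ there are $C<\infty$, $n_0\in\N$, and $\eps_n\to0$ such that, if
$n\geq n_0$ and $[b_n]_{1/3}\leq M$, then
\[ [f_n]_{2/3}\leq C,\qquad\max_{j\leq n}|x_j-j|\leq Cn^{1/2},\qquad
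   \|\cQ f_n-b_n\|_\infty\leq\eps_n . \]
\end{lemma}

\begin{proof}
The step into $X_{N+j}$ makes an angle of at most $\arccos\frac35$ with the vector
$X_{N+j}$, whose direction tends to the horizontal uniformly in $j\leq n$. So, for
large $n$, we have $\frac12\leq x_j-x_{j-1}\leq2$. Thus the path is a graph, and the
origin remains a post. By \eqref{eq:post}, $L_{N+m}^+$ and $L_{N+m}^-$ are the lengths
of the concave majorant and convex minorant of this graph up to time $N+m$.

By Lemma~\ref{lem:triangle}(i), each vertex $(N+x,y)$ of $\cH_{N+m}$ is at vertical
distance at most $Cn^{3/4}((x_m-x)/n)^{2/3}$ from the chord $[0,X_{N+m}]$. This bound
is concave in $x$, so it holds throughout the hull. Hence
\[ \Bigl|y_i-\frac{N+x_i}{N+x_m}\,y_m\Bigr|\leq
   Cn^{3/4}\Bigl(\frac{m-i}{n}\Bigr)^{2/3},\qquad0\leq i\leq m\leq n . \]
The case $i=0$ gives $|y_m|\leq Cn^{3/4}$, and then the general case gives
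$[f_n]_{2/3}\leq C$.

Now compare the length of the concave majorant with its horizontal extent. Its
ascending edges have slopes $O(n^{3/4}/N)$ and total rise $O(n^{3/4})$, so their
excess length is $O(n^{3/2}/N)$. For a descending edge of slope $-r$ we use
\[ \sqrt{1+r^2}-1=\int_0^\infty(r-s)^+(1+s^2)^{-3/2}\ud s . \]
The sum over these edges of $(r-s)^+$ times the horizontal extent equals
$\max_{0\leq i\leq m}\{y_i-y_m-s(x_m-x_i)\}$. The convex minorant is treated in the
same way. Rescaling $s$ by $n^{-1/4}$, we obtain
\begin{equation}\label{eq:excess}
 \frac{L^\pm_{N+m}-N-x_m}{n^{1/2}}
 =\int_0^\infty\frac{d_m^\pm(s)\ud s}{(1+n^{-1/2}s^2)^{3/2}}+O(n/N),
\end{equation}
where
\[ d_m^\pm(s):=\max_{0\leq i\leq m}
   \Bigl\{\pm\bigl(f_n(i/n)-f_n(m/n)\bigr)-s\,\frac{x_m-x_i}{n}\Bigr\}
   \leq C\min(1,s^{-2}) . \]
Adding the two cases of \eqref{eq:excess} and using $L_{N+m}=2(N+m)$ gives
$|x_m-m|\leq Cn^{1/2}$. Therefore
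$|d_m^\pm(s)-D^\pm_{f_n,m/n}(s)|\leq Csn^{-1/2}$. Subtracting the two cases and using
dominated convergence, we see that $b_n(m/n)-\cQ f_n(m/n)\to0$, uniformly in $m$ and
in the path. Uniform continuity extends this to all $t\in[0,1]$.
\end{proof}

\begin{proposition}\label{prop:gamma}
There is a unique continuous map $\Gamma:\cC^0\to\cC^0$ with $\Gamma\cQ f=f$ for all
$f\in\cG$. If $[b]_{1/3}<\infty$, then $\Gamma b$ is the unique $f\in\cG$ with
$\cQ f=b$.
\end{proposition}

\begin{proof}
First let $b\in\cC^0$ be Lipschitz. For large $n$,
Proposition~\ref{prop:construct} provides a path for which $b_n$ is the linear
interpolation of $b$, and then $[b_n]_{1/3}\leq3[b]_{1/3}$. By
Lemma~\ref{lem:approx} and the Arzel\`a--Ascoli theorem, a subsequence of $f_n$
converges to a solution of $\cQ f=b$, with $[f]_{2/3}$ bounded in terms of
$[b]_{1/3}$ only. A second use of interpolation and compactness gives a solution
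whenever $[b]_{1/3}<\infty$. So $\cQ$ has dense range. By Lemma~\ref{lem:stable} it
is injective with a uniformly continuous inverse, which therefore extends
to~$\cC^0$.
\end{proof}

\subsection{The scaling limit}

Let $w$ be standard Brownian motion on $[0,1]$, and set $Y:=\Gamma w$. Thus, a.s.,
$Y$ is the unique element of $\cG$ satisfying
\begin{equation}\label{eq:Y}
 \cQ Y(t)=w(t),\quad\text{for all } t\in[0,1].
\end{equation}
For $a>0$ and $\lambda\in(0,1]$, the map $\cQ$ sends $t\mapsto af(\lambda t)$ to
$t\mapsto a^2\lambda\,\cQ f(\lambda t)$. By uniqueness and Brownian scaling,
$(\lambda^{-3/4}Y(\lambda t))_{t\in[0,1]}$ has the same law as $Y$.

\begin{theorem}\label{thm:limit}
Suppose that $N/n\to\infty$. Run the two-fence rancher after $N$ straight steps, so
that $\zeta_j=0$ for $j<N$ and $\zeta_j=Z_j$ for $j\geq N$. Let
$\psi_n(x,y):=(n^{-1}x,n^{-3/4}y)$. Then, with linear interpolation,
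\[ \bigl(\psi_n(X_{N+nt}-X_N)\bigr)_{t\in[0,1]}\Rightarrow
   \bigl(t,\sigma^{1/2}Y(t)\bigr)_{t\in[0,1]}, \]
in the sense of weak convergence for the supremum norm.
\end{theorem}

\begin{proof}
Donsker's theorem gives $b_n\Rightarrow\sigma w$. Since $Z$ is bounded,
$\Exp[|b_n(t)-b_n(u)|^8]\leq C|t-u|^4$, so the variables $[b_n]_{1/3}$ are tight by
the Kolmogorov--Chentsov criterion. Lemma~\ref{lem:approx} now gives
$\cQ f_n\Rightarrow\sigma w$, as well as the convergence of the first coordinate. By
the continuous mapping theorem,
$f_n=\Gamma\cQ f_n\Rightarrow\Gamma(\sigma w)=\sigma^{1/2}Y$.
\end{proof}

The hull depends continuously on the path, and the area on the hull
\cite[\S2]{wx}. So we obtain a counterpart of the limit theorem of \cite{wx} for
walks with drift.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:limit}, the sets
$\psi_n(\hull\{X_N,\ldots,X_{N+n}\}-X_N)$ converge weakly, in the Hausdorff metric,
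to the convex hull of the graph of $\sigma^{1/2}Y$. The area of
$\hull\{X_N,\ldots,X_{N+n}\}$, divided by $\sigma^{1/2}n^{7/4}$, converges in
distribution to the area of the convex hull of the graph of $Y$.
\end{corollary}

\begin{remark}
The limiting area is a.s.\ positive. Indeed, $\cQ$ maps linear functions to linear
functions, so $Y$ is a.s.\ not linear, by \eqref{eq:Y}.
\end{remark}

\section{The extremal investor}
\label{sec:investor}

We turn to the process \eqref{eq:investor}. Write $V_n:=S_n-S_{n-1}$,
$V_{n,k}:=(S_n-S_{n-k})/k$, and $s_n:=S_n/n$. Let $r_n^+$ and $r_n^-$ be the maximum
and minimum of $V_{n,k}$ over $1\leq k\leq n$, so that
$V_{n+1}=\frac12(r_n^++r_n^-)+\xi_{n+1}$. The width is now
$\tilde W_n:=\max_{j\leq n}|S_j-js_n|$.

\begin{theorem}\label{thm:slope}
Almost surely, $s_\infty:=\lim_{n\to\infty}S_n/n$ exists in $\R$. Moreover, there is
$c>0$ such that, a.s., for all $n$ sufficiently large,
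\[ |s_n-s_\infty|\leq\re^{-c\sqrt{\log n}}\quad\text{and}\quad
   \tilde W_n\leq n\,\re^{-c\sqrt{\log n}} . \]
\end{theorem}

\begin{theorem}\label{thm:super}
There is $c>0$ such that $(\Exp[\tilde W_n^2])^{1/2}\geq c\,n^{2/3}$ for all
$n\geq2$.
\end{theorem}

The proof of Theorem~\ref{thm:slope} uses the fact that the recursion is monotone in
the past increments. If all long-range slopes are within $\gamma$ of $s_n$, then the
increments are dominated by those of a finite-memory process in which the distant
past is replaced by the two slopes $s_n$ and $s_n+\gamma$. That process forgets its
initial state quickly, so by symmetry its mean slope is $s_n+\gamma/2$. This improves
the bound $\gamma$ on a larger scale, and we iterate.

\subsection{A finite-memory recursion}

Fix $K\in\N$ and $0<a\leq b$, and set $\tau:=\lceil3bK/a\rceil$. Given initial values
$u_{1-K},\ldots,u_0\in[-b,b]$ and inputs $\xi_j\in[-b/2,b/2]$, define
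\begin{equation}\label{eq:wall}
 u_{j+1}:=\tfrac12\max\{a,u_{j,1},\ldots,u_{j,K}\}
 +\tfrac12\min\{-a,u_{j,1},\ldots,u_{j,K}\}+\xi_{j+1},
\end{equation}
where $u_{j,k}:=(u_{j-k+1}+\cdots+u_j)/k$. By induction, $|u_j|\leq b$ for all $j$.
Define $U_j$, for $j\geq-K$, by $U_0=0$ and $U_j-U_{j-1}=u_j$. It is essential in the
next result that $\tau$ is only linear in $K$.

\begin{lemma}\label{lem:wall}
\begin{itemize}
\item[(i)] Two solutions $u,u'$ of \eqref{eq:wall} with the same inputs satisfy
$\sum_{j\geq1}|u_j-u_j'|\leq6b\tau$.
\item[(ii)] If the inputs are independent and symmetric, and the initial values are
zero, then for $J\in\N$ and $\eps>0$,
\[ \Pr[|U_{J\tau}|\geq\eps J\tau]\leq2\exp\{-\eps^2J/(32b^2)\} . \]
\end{itemize}
\end{lemma}

\begin{proof}
For a given solution and $j\geq1$, call the time $j+1$ \emph{marked} if $u_{j,k}<a$
for all $k\leq K$, or if $u_{j,k}>-a$ for all $k\leq K$. Consider
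\[ G_j:=\max_{j-K\leq i\leq j}(ai+U_i)+\max_{j-K\leq i\leq j}(ai-U_i)
   \in[2aj,\,2aj+bK] . \]
We have $G_j-G_{j-1}\leq4b$, and $G_j>G_{j-1}$ is possible only if $j+1$ is marked.
In $\tau$ steps, $G$ increases by at least $2a\tau-bK\geq5bK$, which requires at
least $K$ marked times. So the number $\nu_n$ of marked times strictly before $n$
satisfies
\begin{equation}\label{eq:marked}
 \nu_n\geq K\lfloor(n-2)/\tau\rfloor,\quad\text{for } n\geq2 .
\end{equation}

Interpolate linearly between the initial values of $u$ and $u'$, with parameter
$\lambda\in[0,1]$. Each term of the resulting solution is continuous and piecewise
linear in $\lambda$. Fix $\lambda<1$, let $\dot u_n$ be the right derivative, and
mark times according to the solution at $\lambda$. For $n\geq1$, $\dot u_n$ is the
mean of two terms. Each is either zero or the average of
$\dot u_{n-k},\ldots,\dot u_{n-1}$ for some $k\leq K$, and at least one is zero if
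$n$ is marked.

With $\theta:=1-\frac1{2K}$, we claim that $|\dot u_n|\leq2b\theta^{\nu_n}$, with an
extra factor $\frac12$ if $n$ is marked. This is clear for $n\leq0$. Suppose that it
holds before time $n$, and that $p$ of the times $n-k,\ldots,n-1$ are marked. Each
of these $k$ times $i$ has $\nu_i\geq\nu_n-p$. So the average of $|\dot u_i|$ over
them is at most
\[ 2b\theta^{\nu_n-p}\Bigl(1-\frac p{2k}\Bigr)\leq2b\theta^{\nu_n}, \]
by Bernoulli's inequality. This proves the claim. Now use \eqref{eq:marked} and
$\theta^K\leq\re^{-1/2}$, and integrate over $\lambda$. Since $\tau\geq3$, we get
\[ \sum_{j\geq1}|u_j-u_j'|\leq2b\Bigl(1+\frac{\tau}{1-\re^{-1/2}}\Bigr)\leq6b\tau . \]

For (ii), $U_{J\tau}$ is an odd function of the inputs, so it has mean zero. Group
the inputs into $J$ consecutive blocks of length $\tau$. By (i), changing one block
changes $U_{J\tau}$ by at most $2b\tau+6b\tau$. The bounded differences inequality
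\cite{mcd} gives the result.
\end{proof}

\subsection{The limiting direction}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Fix a large $N$, and put $B:=\log N$. Replace each $\xi_j$, $j\leq N$, by
$\xi_j\mathbf 1\{|\xi_j|\leq B\}$. This alters the process up to time $N$ with
probability at most $2N\re^{-B^2/2}$. All times below are at most $N$.

Each $V_{j+1,k}$ is a convex combination of $V_{j+1}$ and a point of
$[r_j^-,r_j^+]$. Thus
\[ r_{j+1}^+-r_{j+1}^-\leq\max\{r_j^+-r_j^-,\ \tfrac12(r_j^+-r_j^-)+B\}. \]
By induction, for $j\geq1$,
\begin{equation}\label{eq:crude}
 r_j^+-r_j^-\leq2B,\qquad|V_{j+1}-s_j|\leq2B,\qquad|s_{j+1}-s_j|\leq\frac{2B}{j+1}.
\end{equation}
Let $E(K,\gamma)$ be the event that $|V_{j,k}-s_j|\leq\gamma$ whenever
$K\leq k\leq j\leq N$. By \eqref{eq:crude}, $E(1,2B)$ always occurs. We claim that
for $K\in\N$ and $0<\gamma\leq2B$ there is $K'\leq CKB^2(B/\gamma)^5$ such that
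\begin{equation}\label{eq:step}
 \Pr\bigl[E(K,\gamma)\setminus E(K',\tfrac34\gamma)\bigr]\leq2N\re^{-B^2} .
\end{equation}

To prove this, take $a:=\gamma/2$ and $b:=4B$ in \eqref{eq:wall}, and set
\[ \eps:=\gamma/16,\qquad J:=\lceil32(bB/\eps)^2\rceil,\qquad T:=J\tau,\qquad
   m_0:=T+\lceil2BT/\eps\rceil . \]
By Lemma~\ref{lem:wall}(ii), outside an event of probability at most
$2N\re^{-B^2}$, the solution with inputs $\xi_{m+1},\ldots,\xi_{m+T}$ and zero
initial values has $|U_T|\leq\eps T$ for every $m\leq N-T$. Since $6b\tau\leq\eps T$,
part (i) then gives $|U_T|\leq2\eps T$ for all initial values in $[-b,b]$. Suppose
that this holds and that $E(K,\gamma)$ occurs.

Let $m_0\leq m\leq N-T$. By \eqref{eq:crude}, $|s_j-s_m|\leq\eps$ for
$|j-m|\leq T$. Put $\kappa:=s_m+\eps+a$. For $m\leq j<m+T$ we have
$s_j+\gamma\leq\kappa+a$ and $V_{j,j}=s_j\leq\kappa-a$, so
\[ r_j^+\leq\max\{\kappa+a,V_{j,1},\ldots,V_{j,K}\},\qquad
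   r_j^-\leq\min\{\kappa-a,V_{j,1},\ldots,V_{j,K}\} . \]
The values $V_{m+i}-\kappa$, $-K<i\leq0$, lie in $[-b,b]$, by \eqref{eq:crude}. Take
them as initial values in \eqref{eq:wall}. The right-hand side of \eqref{eq:wall} is
non-decreasing in the earlier terms, so induction gives $V_{m+i}-\kappa\leq u_i$ for
$1\leq i\leq T$. Hence $S_{m+T}-S_m\leq T(s_m+a+3\eps)$. The corresponding lower
bound is proved in the same way, and therefore
\begin{equation}\label{eq:block}
 |s_{m+T}-s_m|\leq\frac{T}{m+T}\,(a+3\eps) .
\end{equation}

Now let $K':=\lceil2B(T+m_0)/\eps\rceil$, which obeys the stated bound. For
$K'\leq k<j$ and $t:=j-k$ we have $k(V_{j,k}-s_j)=t(s_j-s_t)$. Split $[t,j]$ into the
part before $m_0$, blocks of length $T$, and a remainder shorter than $T$. Using
\eqref{eq:block} on the blocks and \eqref{eq:crude} elsewhere,
\[ t\,|s_j-s_t|\leq k(a+3\eps)+2B(m_0+T)\leq k(a+4\eps)=\tfrac34\gamma k . \]
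The case $k=j$ is trivial, so \eqref{eq:step} is proved.

After $i$ applications of \eqref{eq:step} we reach $\gamma_i=2B(3/4)^i$ and a scale
$K_i$ with $\log K_i\leq C(i^2+i\log B)$. For $i=\lfloor c\sqrt{\log N}\rfloor$, with
$c$ small, we have $K_i\leq N/2$. On $E(K_i,\gamma_i)$, taking $j=N$ gives
\[ \max_{N/4\leq t\leq N/2}|s_t-s_N|\leq3\gamma_i\leq\re^{-c'\sqrt{\log N}}, \]
for some $c'>0$ and $N$ large. The exceptional probabilities are summable in $N$, so
this holds for all large $N$, a.s. Summing over dyadic $N$ gives the convergence of
$s_n$ at the stated rate, with a smaller constant. Finally,
$\tilde W_n\leq2\max_{j\leq n}j|s_j-s_\infty|$.
\end{proof}

\subsection{Superdiffusivity}

The lower bound is of Cram\'er--Rao type. Bending the path changes the noise
appreciably only at times when an edge at the latest point is long, and each such
time makes a large contribution to the area.

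\begin{proof}[Proof of Theorem~\ref{thm:super}]
Regard $\xi_1,\ldots,\xi_n$ as functions of $(S_1,\ldots,S_n)$ via
\eqref{eq:investor}. This change of variables is piecewise linear and bi-Lipschitz,
with Jacobian $1$. So $(S_1,\ldots,S_n)$ has density proportional to
$\exp\{-\frac12\sum_j\xi_j^2\}$.

Let $\partial$ denote differentiation in the direction $\varphi_j:=j(n-j)/n$. Let
$k_j^\pm$ be the a.s.\ unique values of $k$ with $V_{j,k}=r_j^\pm$. Then
$|\partial\xi_1|\leq1$ and, for $1\leq j<n$,
\[ \partial\xi_{j+1}=-\frac{2+k_j^++k_j^-}{2n},\quad\text{so that}\quad
   (\partial\xi_{j+1})^2\leq\frac{k_j^++k_j^-}{n} . \]
Put $m:=\lfloor n/2\rfloor$ and $F:=S_m-ms_n$. Then $|F|\leq\tilde W_n$ and
$\partial F=\varphi_m\geq n/5$. Integration by parts gives
$\varphi_m=\Exp[F\sum_j\xi_j\,\partial\xi_j]$. The summands are orthogonal, because
$\partial\xi_{j+1}$ depends only on $\xi_1,\ldots,\xi_j$. By the Cauchy--Schwarz
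inequality,
\begin{equation}\label{eq:cr}
 \frac{n^2}{25}\leq\Exp[\tilde W_n^2]\,
 \Bigl(1+\frac1n\sum_{j=1}^{n-1}\Exp[k_j^++k_j^-]\Bigr) .
\end{equation}

Let $\tilde A_j$ be the area of $\hull\{(i,S_i):i\leq j\}$. This hull lies below the
line through $(j,S_j)$ of slope $r_j^-$, and has an edge of horizontal extent
$k_j^-$ on that line. If $\xi_{j+1}>0$, the next point is at least $\xi_{j+1}$ above
the line, so $\tilde A_{j+1}-\tilde A_j\geq\frac12k_j^-\xi_{j+1}$. Similarly, if
$\xi_{j+1}<0$, the area increases by at least $\frac12k_j^+|\xi_{j+1}|$. So the sum
in \eqref{eq:cr} is at most $C\Exp\tilde A_n\leq2Cn\Exp\tilde W_n$. Writing
$x:=(\Exp[\tilde W_n^2])^{1/2}$, we conclude that $n^2\leq Cx^2(1+x)$, as required.
\end{proof}

\appendix
\section{Appendix: Martingale oscillations}
\label{sec:martingales}

\begin{lemma}\label{lem:martingale}
Suppose that $Q_n$ is a martingale as in {\rm(F)}.
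\begin{itemize}
\item[(i)] For $1\leq k\leq n$ and $x>0$,
$\Pr[\omega_n(k)\geq x]\leq C(n/k)\,\re^{-cx^2/k}$.
\item[(ii)] For $x\geq1$, $\Pr[q_n'<x]\leq C\re^{-cn/x^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\omega_n(k)\geq x$, then on one of the intervals $[ik,(i+2)k]$,
$0\leq i\leq n/k$, the martingale moves at least $x/2$ from its initial value. The
maximal form of the Azuma--Hoeffding inequality gives (i).

For (ii), start at any time $m\geq1$. By optional stopping applied to
$(Q_j-Q_m)^2-c_0(j-m)$, the conditional mean of the time needed to move a distance
$x$ is at most $(x+C_0)^2/c_0$. By Markov's inequality, such a move occurs within
$\lceil2(x+C_0)^2/c_0\rceil$ steps with conditional probability at least $\frac12$.
Apply this to successive blocks of that length in $[n/2,n]$.
\end{proof}

\end{document}
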